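\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\subjclass[2020]{46B20, 46B22, 46B26, 46B03, 03E75}
\title[Separated sets and the Radon-Nikod\'ym property]{Large separated subsets of spheres in Banach spaces with the Radon-Nikod\'ym property}
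\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit sphere of every nonseparable Banach space with the Radon-Nikod\'ym property contains an uncountable $(1+\varepsilon)$-separated set for some $\varepsilon>0$. The set can be symmetrically separated and of any uncountable regular cardinality up to the density of the space. This settles the uncountable Elton-Odell problem for this class, where it was known under the extra hypothesis that the dual is not weak$^*$ separable. The proof combines two results on Corson's property (C): every Banach space without (C) contains such a set, and every Banach space with (C) and the Radon-Nikod\'ym property is weakly Lindel\"of determined. We also construct a nonseparable dual space with the Schur property whose unit ball is a countable union of sets of diameters less than $1$. The same space has a locally uniformly rotund renorming with such a ball.
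\end{abstract}

\maketitle

\section{Introduction}

We work with real, infinite dimensional Banach spaces. The remaining terminology is collected in Section \ref{preliminaries}. Given $r>0$, a subset $A$ of a Banach space is called
\begin{itemize}
\item $r$-separated if $\|x-y\|\geq r$ whenever $x,y\in A$ are distinct,
\item $(r+)$-separated if all these inequalities are strict,
\item symmetrically $r$-separated if $\|x-y\|\geq r$ and $\|x+y\|\geq r$ whenever $x,y\in A$ are distinct.
\end{itemize}
The unit sphere of every Banach space contains an infinite $(1+)$-separated set by a theorem of Kottman (\cite{kottman}), and an infinite $(1+\varepsilon)$-separated set for some $\varepsilon>0$ by a theorem of Elton and Odell (\cite{elton-odell}). In neither result does nonseparability guarantee an uncountable set. For the second one this is witnessed by $c_0(\omega_1)$ (\cite{elton-odell}). For the first one it was shown by Koszmider (\cite{concentrate}), and Guzm\'an, Hru\v s\'ak and Koszmider (\cite{ghk}) then proved that a nonseparable unit sphere can be covered by countably many sets of diameters less than $1$. Further results in this direction are in \cite{ramsey, kamil}.

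The problem is therefore to decide which Banach spaces do satisfy the uncountable versions of these theorems. Kania and Kochanek (\cite{tt}) found uncountable $(1+)$-separated sets in the spheres of all nonseparable reflexive spaces. H\'ajek, Kania and Russo (\cite{hkr}) improved this to symmetrically $(1+\varepsilon)$-separated sets of any cardinality of uncountable cofinality up to the density. They also extended their argument to spaces with the Radon-Nikod\'ym property (RNP). In that generality, however, it produces sets whose size is bounded by the weak$^*$ density of the dual, because each new vector has to lie in the kernels of all the functionals chosen earlier. So it gives no uncountable set if countably many functionals separate the points of the space. As far as we know, it has remained open whether every nonseparable space with the RNP has even an uncountable $(1+)$-separated set of unit vectors. We answer this positively in the following strong form:

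\begin{theorem}\label{main}
Let $\X$ be a Banach space with the RNP and let $\kappa$ be an uncountable regular cardinal not bigger than the density of $\X$. Then for some $\varepsilon>0$ the unit sphere of $\X$ contains a symmetrically $(1+\varepsilon)$-separated set of cardinality $\kappa$.
\end{theorem}

The proof splits according to whether $\X$ has a convex analogue of the Lindel\"of property at $\kappa$, denoted $(C_\kappa)$ (Definition \ref{def-C}). If it does not, apply Proposition \ref{notC}. If it does, apply Proposition \ref{not-total} and Lemma \ref{slices}. The condition $(C_{\omega_1})$ is property (C) of Corson (\cite{corson, pol}), and both cases lead to results about this property which seem to be of independent interest. The first case does not use the RNP at all. For $\kappa=\omega_1$, Proposition \ref{notC} reads:

\begin{theorem}\label{main-C}
If a Banach space fails property {\rm (C)}, then for every $1<r<\sqrt[4]{2}$ its unit sphere contains an uncountable symmetrically $r$-separated set.
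\end{theorem}

Thus every counterexample to the uncountable Elton-Odell theorem has property (C). Theorem \ref{main-C} is an uncountable counterpart of the theorem of Kryczka and Prus (\cite{kryczka}), which provides a universal separation constant bigger than $1$ for sequences in nonreflexive spaces. The second case yields a structural result, which is proved by combining Proposition \ref{projections} with Lemma \ref{skeleton}:

\begin{theorem}\label{main-wld}
Every Banach space with the RNP and property {\rm (C)} is weakly Lindel\"of determined.
\end{theorem}

Weakly Lindel\"of determined (WLD) spaces are Lindel\"of in the weak topology, and weakly Lindel\"of spaces have property (C). So the three notions coincide for spaces with the RNP. The closest earlier results are that weakly Lindel\"of dual spaces are WLD (Orihuela \cite{orihuela}, see also \cite{cno}), and that spaces with property (C) and a Markushevich basis are WLD (\cite{vwz}). Theorem \ref{main-wld} assumes neither a predual nor a coordinate system. Note that by itself the RNP does not even imply the separable complementation property (\cite{plichko-yost}).

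Finally, we test the hypothesis of Theorem \ref{main}. The spaces of \cite{concentrate, ghk}, like $c_0(\omega_1)$, are $c_0$-saturated. One might therefore expect the absence of $c_0$ to be sufficient. One might also hope for a positive result in dual spaces, or for locally uniformly rotund (LUR) norms, whose unit balls have small slices at every point of the sphere. None of this is true:

\begin{theorem}\label{main-example}
There is a separable Banach space $\E$ containing no copy of $\ell_1$ such that $\E^*$ has density continuum and the Schur property, and $\E^*$ admits
\begin{enumerate}[\rm (1)]
\item an equivalent dual norm, and
\item an equivalent LUR norm,
\end{enumerate}
in each of which the closed unit ball is the union of countably many sets of diameters less than $1$.
\end{theorem}

The space is given in Definition \ref{def-E}, and its isomorphic properties are in Propositions \ref{concentration} and \ref{schur}. The norms are obtained in Proposition \ref{norms}. In these norms there is no uncountable $1$-separated set of unit vectors, although every infinite dimensional closed subspace contains $\ell_1$. Since $\E$ does not contain $\ell_1$, the space $\E^*$ has the weak Radon-Nikod\'ym property (\cite{musial}), so this weakening of the RNP is not sufficient in Theorem \ref{main} either. All the results are proved in ZFC.

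\section{Preliminaries and terminology}\label{preliminaries}

\subsection{Notation}

We write $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere of $\X$, and $B(x,s)$ for the closed ball with center $x$ and radius $s$. For $F\subseteq\X^*$ we put $F_\perp=\bigcap_{f\in F}\ker f$. The set of convex combinations of elements of $A$ with rational coefficients is $\conv_\Q(A)$. We let $\N=\{0,1,2,\dots\}$. From now on $\kappa$ is an uncountable regular cardinal.

For a set $A$ with $|A|\geq\kappa$, let $[A]^{<\kappa}$ be the family of its subsets of cardinality less than $\kappa$. A subfamily is a club if it is cofinal under inclusion and closed under unions of increasing chains of length less than $\kappa$. It is stationary if it meets every club. We use the following facts (Chapter 8 of \cite{jech}):
\begin{itemize}
\item The sets containing a given element of $[A]^{<\kappa}$ and closed under countably many given finitary operations form a club.
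\item The intersection of fewer than $\kappa$ clubs is a club.
\item (Pressing down.) If $S$ is stationary and $\phi(M)\in M$ for every $M\in S$, then $\phi$ is constant on a stationary subset of $S$.
\end{itemize}

\subsection{Classes of Banach spaces}

A slice of a set is its nonempty intersection with an open half-space. A Banach space has the RNP if and only if each of its nonempty bounded subsets has slices of arbitrarily small diameter (\cite{diestel-uhl}). We use the RNP only in this form. A space has the Schur property if its weakly null sequences are norm null.

\begin{definition}\label{def-C}
A Banach space $\X$ has property $(C_\kappa)$ if every family of closed convex subsets of $\X$ with empty intersection has a subfamily of cardinality less than $\kappa$ with empty intersection. Property {\rm (C)} is $(C_{\omega_1})$.
\end{definition}

A space $\X$ is WLD if $B_{\X^*}$ is a Corson compactum in the weak$^*$ topology. A projectional skeleton on $\X$ is a family $(P_s)_{s\in\Gamma}$ of bounded linear projections, indexed by a directed set, such that
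\begin{itemize}
\item the ranges $P_s[\X]$ are separable and cover $\X$,
\item $P_sP_t=P_tP_s=P_s$ for $s\leq t$,
\item each increasing sequence $(s_n)$ has a supremum $s$ in $\Gamma$, and $P_s[\X]$ is the closure of $\bigcup_n P_{s_n}[\X]$.
\end{itemize}

\begin{lemma}[Kubi\'s, \cite{kubis}]\label{skeleton}
A Banach space $\X$ is WLD if and only if it has a projectional skeleton $(P_s)_{s\in\Gamma}$ with $\X^*=\bigcup_{s\in\Gamma}P_s^*[\X^*]$.
\end{lemma}

\subsection{Separated sets}

The first lemma below is well known, and the second is due to H\'ajek, Kania and Russo. We include the short proofs.

\begin{lemma}\label{normalize}
If $x,y\in B_\X$ and $\|x-y\|>1$, then $x,y\neq0$ and
$$\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|\geq\|x-y\|.$$
So if $r>1$ and $B_\X$ contains a symmetrically $r$-separated set of cardinality $\kappa$, then so does $S_\X$.
\end{lemma}
\begin{proof}
Clearly $x,y\neq 0$. The convex function $t\mapsto\|tx-y\|$ is bigger at $1$ than at $0$, so it increases on $[1,\infty)$. Hence replacing $x$ with $x/\|x\|$ does not decrease the distance. Now do the same with $y$. For the last part apply this to the pairs $x,y$ and $x,-y$.
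\end{proof}

\begin{lemma}[\cite{hkr}]\label{slices}
Suppose that $\X$ has the RNP and $F_\perp\neq\{0\}$ for every $F\in[\X^*]^{<\kappa}$. Then for some $\varepsilon>0$ the sphere $S_\X$ contains a symmetrically $(1+\varepsilon)$-separated set of cardinality $\kappa$.
\end{lemma}
\begin{proof}
We choose $f_\alpha\in\X^*$ and $x_\alpha\in S_\X$ by recursion on $\alpha<\kappa$. The subspace $\X_\alpha=\{f_\beta:\beta<\alpha\}_\perp$ is nonzero. Take a slice
$$U_\alpha=\{z\in B_{\X_\alpha}: f_\alpha(z)>c_\alpha\}$$
of diameter less than $1/2$. It contains a unit vector $x_\alpha$, as a ball is the convex hull of its sphere. Pick a rational $1<r_\alpha\leq2$ with $x_\alpha/r_\alpha\in U_\alpha$.

Let $\alpha<\beta$ and $y=\pm x_\beta$. Then $y\in\X_\alpha$ and $f_\alpha(y)=0$. If we had $\|x_\alpha+y\|\leq r_\alpha$, the point $(x_\alpha+y)/r_\alpha$ would be in $U_\alpha$, at distance $1/r_\alpha\geq1/2$ from $x_\alpha/r_\alpha$. So $\|x_\alpha\pm x_\beta\|>r_\alpha$. It remains to pass to $\kappa$ many indices with the same $r_\alpha$.
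\end{proof}

\subsection{Renormings controlled by an operator}

Given a bounded linear operator $T:\X\rightarrow\ell_2$, put $\|x\|_T=\|x\|+\|T(x)\|_2$. We consider norms $\|\ \|'$ on $\X$ satisfying
\begin{equation}\label{between}
\|x\|<\|x\|'\leq\|x\|_T\quad\text{for every } x\neq0.
\end{equation}
If $T$ is injective, $\|\ \|_T$ is one of them. The use of $\|\ \|_T$ to pass from diameters close to $1$ to diameters below $1$ is due to Koszmider (\cite{concentrate}), and the version for countable covers is from \cite{ghk}. The argument applies to all norms as in \eqref{between}:

\begin{lemma}\label{reduction}
Suppose that for every $\varepsilon>0$ the ball $B_\X$ is a countable union of sets of diameters at most $1+\varepsilon$. If $\|\ \|'$ satisfies \eqref{between}, then its closed unit ball is a countable union of sets of $\|\ \|'$-diameters less than $1$.
\end{lemma}
\begin{proof}
By the first inequality of \eqref{between}, the new ball is covered by the sets $(1-1/m)B_\X$ for $m\geq 2$. Each of them is a countable union of sets of $\|\ \|$-diameters at most $1-2/(3m)$. As $\ell_2$ is separable, these can be cut into countably many pieces whose images under $T$ have diameters at most $1/(3m)$. By the second inequality, the pieces have $\|\ \|'$-diameters at most $1-1/(3m)$.
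\end{proof}

For a norm $N$ put
$$Q_N(x,y)=2N(x)^2+2N(y)^2-N(x+y)^2,$$
and note that $Q_N(x,y)\geq(N(x)-N(y))^2$. The norm $N$ is LUR if $Q_N(x,x_n)\to0$ implies $N(x_n-x)\to0$ (see \cite{dgz}).

\begin{lemma}\label{lur}
If $\X$ admits an equivalent LUR norm and $T:\X\rightarrow\ell_2$ is bounded, linear and injective, then some LUR norm satisfies \eqref{between}.
\end{lemma}
\begin{proof}
Let $N\leq\|\ \|$ be an equivalent LUR norm. For $j\geq1$ define equivalent norms
$$\psi_j(x)=\sqrt{(1-1/j)\|x\|_T^2+N(x)^2/j},\qquad \phi_j(x)=\max\{\|x\|,\psi_j(x)\}.$$
Each $\psi_j$ is LUR because $Q_{\psi_j}\geq Q_N/j$. We have $\psi_j\leq\|\ \|_T$ and $\psi_j(x)\to\|x\|_T$. Since $T$ is injective, every $x\neq0$ satisfies $\psi_j(x)>\|x\|$ for some $j$. It follows that
$$\|x\|'=\Big(\sum_{j\geq1}2^{-j}\phi_j(x)^2\Big)^{1/2}$$
satisfies \eqref{between}.

Suppose that $Q_{\|\ \|'}(x,x_n)\to0$. If $x=0$, then clearly $x_n\to x$. Otherwise fix $j$ with $\psi_j(x)>\|x\|$, so that $\phi_j=\psi_j$ on a neighbourhood of $x$. Since $Q_{\phi_j}(x,x_n)\to0$, the sequence $(x_n)$ is bounded and the convex functions $h_n(u)=\phi_j(x+u(x_n-x))$ converge to $\phi_j(x)$ at $u=0,1/2,1$. Hence they do so at every $u\in[0,1]$. Choose $0<\theta<1$ so small that $x+u(x_n-x)$ is in the above neighbourhood for all $n$ and all $0\leq u\leq\theta$. Then
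$$Q_{\psi_j}\big(x,x+\theta(x_n-x)\big)=2h_n(0)^2+2h_n(\theta)^2-4h_n(\theta/2)^2\to0.$$
As $\psi_j$ is LUR, $\theta(x_n-x)\to0$.
\end{proof}

\section{Separation in spheres of Banach spaces without property $(C_\kappa)$}\label{separation}

\begin{definition}
A convex $\kappa$-filter in $\X$ is a nonempty family $\F$ of nonempty closed convex subsets of $\X$ which contains the intersection of each of its nonempty subfamilies of cardinality less than $\kappa$. For $x\in\X$ we put
$$\rho_\F(x)=\sup_{C\in\F}\dist(x,C).$$
\end{definition}

If a real function on $\F$ does not decrease when the set gets smaller, then it attains its supremum: intersect a sequence of sets along which the supremum is approached. In particular, $\rho_\F(x)$ is finite and attained. Also, if $\rho_\F(x)<s$, then
$$\F|B(x,s)=\{C\cap B(x,s):C\in\F\}$$
is again a convex $\kappa$-filter, and $\rho_{\F|B(x,s)}\geq\rho_\F$.

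The first paragraph of the next proof is Pol's argument from \cite{pol}, carried out for a general $\kappa$.

\begin{lemma}\label{filter}
Suppose that $\X$ fails $(C_\kappa)$ and $0<\eta<1$. Then there is a convex $\kappa$-filter $\F$ of subsets of $B_\X$ with the following property: for every $A\in[\X]^{<\kappa}$ there are $C\in\F$ and $f\in S_{\X^*}$ such that $f$ vanishes on $A$ and $1-\eta\leq f\leq1$ on $C$.
\end{lemma}
\begin{proof}
Take a family witnessing the failure of $(C_\kappa)$. By the regularity of $\kappa$, the intersections of fewer than $\kappa$ of its members form a convex $\kappa$-filter $\F_0$, and $\bigcap\F_0=\emptyset$. We claim that some convex $\kappa$-filter $\mathcal G$ satisfies $\inf_\X\rho_{\mathcal G}>0$. Otherwise we could recursively choose $x_n$ with $\rho_{\F_n}(x_n)<2^{-n}$ and put $\F_{n+1}=\F_n|B(x_n,2^{-n})$. Then $\|x_{n+1}-x_n\|\leq2^{-n}+2^{-n-1}$, so $(x_n)$ converges. As $\rho_{\F_0}(x_n)\leq\rho_{\F_n}(x_n)\to0$, the limit would belong to $\bigcap\F_0$, which is impossible.

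Let $d=\inf_\X\rho_{\mathcal G}>0$ and $s=d/(1-\eta)$, and pick $z$ with $\rho_{\mathcal G}(z)<s$. Put
$$\F=\{(C-z)/s: C\in\mathcal G|B(z,s)\}.$$
This is a convex $\kappa$-filter of subsets of $B_\X$, and $\rho_\F\geq1-\eta$ on $\X$.

Given $A\in[\X]^{<\kappa}$, let $\Y$ be its closed linear span. It has a dense subset of cardinality less than $\kappa$. For each $y$ in this subset choose a member of $\F$ at distance at least $1-\eta$ from $y$, and let $C\in\F$ be the intersection of the chosen sets. Then $C$ is disjoint from the open convex set $\{x:\dist(x,\Y)<1-\eta\}$. Let $f\in S_{\X^*}$ separate these sets, taking the bigger values on $C$. Being bounded above on $\Y$, the functional $f$ vanishes there. So its supremum on the open set is $1-\eta$, and $f\geq1-\eta$ on $C$. Finally $f\leq 1$ on $C\subseteq B_\X$.
\end{proof}

Lemma \ref{filter} produces long sequences resembling those which James found in nonreflexive spaces (\cite{james}). As in \cite{kryczka}, we will compare the norms of a few fixed linear combinations of their terms. No Ramsey theorem is available to stabilize these norms, so we use iterated lower limits along $\F$.

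Fix $\eta$ and $\F$ as in Lemma \ref{filter}. For $a=(a_1,\dots,a_n)\in\Q^n$, $0\leq k\leq n$ and $y_1,\dots,y_k\in B_\X$, define $J_a(y_1,\dots,y_k)$ by downward recursion on $k$:
\begin{align*}
J_a(y_1,\dots,y_n)&=\|a_1y_1+\dots+a_ny_n\|,\\
J_a(y_1,\dots,y_k)&=\sup_{C\in\F}\ \inf_{y\in C}J_a(y_1,\dots,y_k,y)\qquad\text{for }k<n.
\end{align*}
All these numbers lie in $[0,\sum_i|a_i|]$, and the suprema are attained. The number obtained for $k=0$ is denoted by $J_a$.

For each $A\in[B_\X]^{<\kappa}$ fix $C(A)\in\F$ and $f_A\in S_{\X^*}$ such that
\begin{enumerate}[(a)]
\item $f_A$ vanishes on $A$ and $1-\eta\leq f_A\leq1$ on $C(A)$,
\item $J_a(y_1,\dots,y_k,y)\geq J_a(y_1,\dots,y_k)$ whenever $0\leq k<n$, $a\in\Q^n$, $y_1,\dots,y_k\in\conv_\Q(A)$ and $y\in C(A)$.
\end{enumerate}
This is possible by Lemma \ref{filter}, since (b) only requires intersecting fewer than $\kappa$ further members of $\F$.

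\begin{definition}
A sequence $(x_\alpha)_{\alpha<\kappa}$ in $B_\X$ is called admissible if $x_\beta\in C(\{x_\xi:\xi<\alpha\})$ for all $\alpha\leq\beta<\kappa$.
\end{definition}

\begin{lemma}\label{lower}
Let $(x_\alpha)_{\alpha<\kappa}$ be admissible and $a\in\Q^n$.
\begin{enumerate}[\rm (1)]
\item If $\alpha_1<\dots<\alpha_n<\kappa$ and $1\leq k\leq n$, then
$$\Big\|\sum_{i=1}^n a_ix_{\alpha_i}\Big\|\geq\Big|\sum_{i=k}^na_i\Big|-\eta\sum_{i=1}^n|a_i|.$$
\item If $F_1,\dots,F_n\subseteq\kappa$ are nonempty finite sets with $\max F_i<\min F_{i+1}$ for $i<n$, and $y_i\in\conv_\Q(\{x_\alpha:\alpha\in F_i\})$, then $\|\sum_{i=1}^n a_iy_i\|\geq J_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) evaluate the functional $f_A$, where $A=\{x_\xi:\xi<\alpha_k\}$.

For (2) let $0\leq k<n$ and $A=\{x_\xi:\xi<\min F_{k+1}\}$. Then $y_1,\dots,y_k\in\conv_\Q(A)$, and $y_{k+1}\in C(A)$ because $C(A)$ is convex. By (b) we obtain
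$$J_a\leq J_a(y_1)\leq\dots\leq J_a(y_1,\dots,y_n),$$
as required.
\end{proof}

\begin{lemma}\label{upper}
Let $a\in\Q^n$ and $0\leq k<n$. There is an admissible sequence consisting of $k$ initial terms $z_1,\dots,z_k$, followed by consecutive blocks $(z^\xi_{k+1},\dots,z^\xi_n)$ for $\xi<\kappa$, such that all the vectors
$$w_\xi=\sum_{i\leq k}a_iz_i+\sum_{k<i\leq n}a_iz_i^\xi$$
have norms at most $J_a+\eta$.
\end{lemma}
\begin{proof}
We construct the sequence recursively. At each step admissibility asks for the next term to lie in an intersection of fewer than $\kappa$ members of $\F$, that is, in a single member of $\F$. By the definition of $J_a$, for any $j<n$, $y_1,\dots,y_j\in B_\X$ and $C\in\F$ there is $y\in C$ with
$$J_a(y_1,\dots,y_j,y)\leq J_a(y_1,\dots,y_j)+\eta/n.$$
Apply this $k$ times to get $z_1,\dots,z_k$ with $J_a(z_1,\dots,z_k)\leq J_a+k\eta/n$. To get the $\xi$-th block apply it $n-k$ times, starting again from the tuple $(z_1,\dots,z_k)$. Then
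$$\|w_\xi\|=J_a(z_1,\dots,z_k,z^\xi_{k+1},\dots,z^\xi_n)\leq J_a+\eta.$$
\end{proof}

\begin{proposition}\label{notC}
If $\X$ fails $(C_\kappa)$ and $1<r<\sqrt[4]{2}$, then $S_\X$ contains a symmetrically $r$-separated set of cardinality $\kappa$.
\end{proposition}
\begin{proof}
Suppose that it does not. By Lemma \ref{normalize} neither does $B_\X$. Fix $0<\eta<1$ and $\F$ as above, and put
$$p=J_{(1,-1)},\qquad q=J_{(1,-2,1)},\qquad s=J_{(1,-1,1,-1)},\qquad t=2-8\eta.$$
We apply Lemma \ref{upper} four times. For $\xi<\zeta$ the vectors $w_\xi\pm w_\zeta$ are linear combinations of terms of an admissible sequence. Their nonzero coefficients, in the order of the sequence, are:
$$
\begin{array}{c|c|c|c}
a & k & w_\xi-w_\zeta & w_\xi+w_\zeta\\ \hline
(1) & 0 & (1,-1) & (1,1)\\
(1,-1) & 0 & (1,-1,-1,1) & (1,-1,1,-1)\\
(1,-2,1) & 1 & (-2,1,2,-1) & (2,-2,1,-2,1)\\
(1,-1,1,-1) & 2 & (1,-1,-1,1) & (2,-2,1,-1,1,-1)
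\end{array}
$$
By Lemma \ref{lower}(2), the coefficients $(1,-1)$ and $(1,-1,1,-1)$ give norms at least $p$ and $s$ respectively. The coefficients $(1,-1,-1,1)$ give norm at least $q$: take the average of the two middle terms as $y_2$. The four remaining entries give norms at least $t$ by Lemma \ref{lower}(1). Indeed, $(1,1)$ has sum $2$, in the other three the coefficients from the second on have sum $\pm2$, and the sum of the absolute values never exceeds $8$.

The norms of the vectors $w_\xi$ in the four rows are at most $1$, $p+\eta$, $q+\eta$ and $s+\eta$ respectively. After division by its bound, none of the four families is symmetrically $r$-separated. Therefore
\begin{align*}
\min\{p,t\}&<r, & \min\{q,s\}&<r(p+\eta),\\
t&<r(q+\eta), & \min\{q,t\}&<r(s+\eta).
\end{align*}
The numbers $p,q,s\in[0,4]$ depend on $\eta$. Let $\eta\to0$ along a sequence for which they converge, and denote the limits by the same letters. As $r<2$, the first inequality gives $p\leq r$. The third gives $q\geq2/r$, and then the fourth gives $s\geq2/r^2$. By the second one
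$$2/r^2\leq\min\{q,s\}\leq rp\leq r^2,$$
which contradicts $r^4<2$.
\end{proof}

\section{Projections in Banach spaces with the RNP and property $(C_\kappa)$}\label{structure}

We regard $\X$ and $\X^*$ as disjoint sets. For $M\subseteq\X\cup\X^*$ let $\X_M$ be the norm closure of $\X\cap M$. The way of associating a projection with $M$ in the first paragraph of the next proof is standard (see e.g., \cite{kubis}). The new point is that the projection is defined on the whole space.

\begin{proposition}\label{decomposition}
Suppose that $\X$ has the RNP and property $(C_\kappa)$, and $|\X|\geq\kappa$. Then there is a club $D\subseteq[\X\cup\X^*]^{<\kappa}$ such that for every $M\in D$ the set $\X_M$ is a linear subspace,
\begin{equation}\label{sum}
\X=\X_M\oplus(\X^*\cap M)_\perp,
\end{equation}
and the corresponding projection onto $\X_M$ has norm at most $1$.
\end{proposition}
\begin{proof}
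For each $x\in\X$ fix $h_x\in B_{\X^*}$ with $h_x(x)=\|x\|$. Let $D_0$ be the club of all $M$ such that $\X\cap M$ and $\X^*\cap M$ are linear spaces over $\Q$ and $h_x\in M$ for all $x\in\X\cap M$. For $M\in D_0$ the set $\X_M$ is a closed linear subspace, and
$$|x|_M=\sup\{f(x):f\in M\cap B_{\X^*}\}$$
is a seminorm on $\X$. It is dominated by the norm, it agrees with the norm on $\X_M$, and its kernel is $(\X^*\cap M)_\perp$. Suppose that $\X_M$ is $|\ |_M$-dense in $\X$. Given $x\in\X$, take $y_n\in\X_M$ with $|x-y_n|_M\to0$. The sequence $(y_n)$ is norm Cauchy, and its limit $y\in\X_M$ satisfies $|x-y|_M=0$ and $\|y\|=|x|_M\leq\|x\|$. So the conclusion holds for this $M$.

It remains to show that $\X_M$ is $|\ |_M$-dense for all $M$ in some club. Suppose not. Then for stationarily many $M\in D_0$ there is $x_M\in S_\X$ at a positive $|\ |_M$-distance from $\X_M$. A countable union of nonstationary sets is nonstationary, so there are $\varepsilon>0$ and a stationary $S\subseteq D_0$ such that
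\begin{equation}\label{far}
|x_M-y|_M>\varepsilon\quad\text{for all }M\in S\text{ and }y\in\X_M.
\end{equation}
For a stationary $S'\subseteq S$ define
$$K(S')=\bigcap_{D\text{ a club}}\overline{\conv}\{x_M:M\in S'\cap D\}.$$
The intersection of fewer than $\kappa$ clubs meets $S'$, so $K(S')\neq\emptyset$ by $(C_\kappa)$. Clearly $K(S')\subseteq K(S)\subseteq B_\X$.

By the RNP there are $g\in\X^*$ and $c\in\R$ such that
$$U=\{z\in K(S):g(z)>c\}$$
is nonempty and has diameter less than $\varepsilon$. Fix $y\in U$ and $c'$ with $c<c'<g(y)$. The set $\{M\in S:g(x_M)>c'\}$ is stationary. Indeed, if it missed a club $D$, then $g\leq c'$ on $\overline{\conv}\{x_M:M\in S\cap D\}$, while this set contains $y$. Consequently
$$S_1=\{M\in S: g(x_M)>c'\text{ and }y\in M\}$$
is stationary as well.

By \eqref{far}, for each $M\in S_1$ there is $f_M\in M\cap B_{\X^*}$ with $f_M(x_M-y)>\varepsilon$. Pressing down, we obtain $f\in B_{\X^*}$ and a stationary $S_2\subseteq S_1$ such that $f_M=f$ for all $M\in S_2$. Take $z\in K(S_2)$. It lies in the closed convex hull of $\{x_M:M\in S_2\}$, so
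$$g(z)\geq c'\qquad\text{and}\qquad f(z-y)\geq\varepsilon.$$
As $z\in K(S)$, the first inequality gives $z\in U$. The second gives $\|z-y\|\geq\varepsilon$, which contradicts the choice of $U$.
\end{proof}

\begin{proposition}\label{not-total}
Suppose that $\X$ has the RNP, property $(C_\kappa)$ and density at least $\kappa$. Then $F_\perp\neq\{0\}$ for every $F\in[\X^*]^{<\kappa}$.
\end{proposition}
\begin{proof}
Take $M\supseteq F$ in the club of Proposition \ref{decomposition}. The density of $\X_M$ is less than $\kappa$, so $\X_M\neq\X$. By \eqref{sum} we have $\{0\}\neq(\X^*\cap M)_\perp\subseteq F_\perp$.
\end{proof}

\begin{proposition}\label{projections}
If $\X$ has the RNP and property {\rm (C)}, then it has a projectional skeleton $(P_M)_{M\in D}$ with $\X^*=\bigcup_{M\in D}P_M^*[\X^*]$.
\end{proposition}
\begin{proof}
Let $D$ be the club of Proposition \ref{decomposition} for $\kappa=\omega_1$, ordered by inclusion. Let $P_M$ be the projection onto $\X_M$ given by \eqref{sum}. The ranges are separable. Since $D$ is cofinal, it is directed and the ranges cover $\X$. If $M\subseteq N$, then $\X_M\subseteq\X_N$ and $\ker P_N\subseteq\ker P_M$, so $P_NP_M=P_MP_N=P_M$. The union $M$ of an increasing sequence $(M_n)$ in $D$ belongs to $D$, and $\bigcup_n\X_{M_n}$ is dense in $\X_M$. Finally, every $f\in\X^*$ belongs to some $M\in D$. It then vanishes on $\ker P_M$, which means that $P_M^*(f)=f$.
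\end{proof}

\begin{remark}\label{pcp}
A space has the point of continuity property (PCP) if each of its nonempty bounded subsets has nonempty relatively weakly open subsets of arbitrarily small diameter. The same proof shows that every weakly Lindel\"of space with the PCP is WLD. In Proposition \ref{decomposition} take $\kappa=\omega_1$ and define $K(S')$ with weak closures in place of closed convex hulls. Let $U\subseteq K(S)$ be nonempty, relatively weakly open and of diameter less than $\varepsilon$. Fix $y\in U$ and a weakly open $V\ni y$ whose weak closure meets $K(S)$ inside $U$. Then replace the condition $g(x_M)>c'$ with $x_M\in V$.
\end{remark}

\section{Concentration in the ball of a dual space with the Schur property}\label{example}

Let $\Delta=\{0,1\}^\N$ be the Cantor set. For $s\in\{0,1\}^n$ let $[s]=\{t\in\Delta:t|n=s\}$. We call these sets the cells of level $n$. Let $\LL$ be the linear span of the characteristic functions $1_{[s]}$ of all cells, that is, the space of locally constant functions on $\Delta$. For $f\in\LL$ write $\osc(f,[s])=\max_{[s]}f-\min_{[s]}f$.

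\begin{definition}\label{def-E}
For $f\in\LL$ and $n\in\N$ put
$$v_n(f)=\sum_{s\in\{0,1\}^n}\osc(f,[s]),\qquad \|f\|_\E=\max\Big\{\|f\|_\infty,\ \sup_{n\in\N}v_n(f)\Big\}.$$
The completion of $(\LL,\|\ \|_\E)$ is denoted by $\E$, and the dual norm on $\E^*$ by $\|\ \|_*$.
\end{definition}

For each $f\in\LL$ we have $v_n(f)=0$ for all large $n$, so the norm is finite. The space $\E$ is separable and $\|1_{[s]}\|_\E=1$ for every $s$. It is akin to Hagler's tree space (\cite{hagler}), whose dual is also a nonseparable Schur space with a quotient of the form $c_0(\Gamma)$. We measure oscillations in order to have Lemma \ref{measures}(3).

By a measure we mean a finite signed Borel measure on $\Delta$. As $\|\ \|_\infty\leq\|\ \|_\E$, integration identifies the measures with a linear subspace of $\E^*$. For a measure $\mu$ with variation $|\mu|$ put
$$b_n(\mu)=\max_{s\in\{0,1\}^n}|\mu|([s]),\qquad b(\mu)=\max_{t\in\Delta}|\mu(\{t\})|.$$

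\begin{lemma}\label{measures} $ $
\begin{enumerate}[\rm (1)]
\item The measures are norm dense in $\E^*$.
\item For every measure $\mu$ we have $\lim_n b_n(\mu)=b(\mu)\leq\|\mu\|_*$.
\item For all measures $\mu,\nu$ and all $n\in\N$ we have
$$\|\mu-\nu\|_*\leq\sum_{s\in\{0,1\}^n}\big|\mu([s])-\nu([s])\big|+\frac{b_n(\mu)+b_n(\nu)}{2}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $p_0=\|\ \|_\infty$ and $p_{n+1}=v_n$. The map $f\mapsto(f,f,\dots)$ embeds $(\LL,\|\ \|_\E)$ isometrically into the $c_0$-sum of the seminormed spaces $(\LL,p_n)$. By the Hahn-Banach theorem, for every $x\in\E^*$ there are linear functionals $\mu_n$ on $\LL$ and numbers $c_n\geq0$ such that $\sum_nc_n\leq\|x\|_*$ and
$$|\mu_n(f)|\leq c_np_n(f),\qquad x(f)=\sum_n\mu_n(f)\qquad\text{for }f\in\LL.$$
Each $p_n$ is dominated by a multiple of $\|\ \|_\infty$, so each $\mu_n$ is a measure by the Riesz representation theorem. Moreover $\|\mu_n\|_*\leq c_n$, so $\sum_n\mu_n$ converges to $x$ in norm.

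(2) For $t\in\Delta$ we have $|\mu(\{t\})|=\lim_n|\mu([t|n])|\leq\|\mu\|_*$. The sequence $b_n(\mu)$ is nonincreasing and bounded below by $b(\mu)$. If $c>b(\mu)$, then every point of $\Delta$ lies in a cell of $|\mu|$-measure less than $c$. Finitely many such cells cover $\Delta$, so $b_n(\mu)<c$ for large $n$.

(3) Let $f\in\LL$ and $\|f\|_\E\leq1$. For $s\in\{0,1\}^n$ let $c_s$ be the average of the maximum and the minimum of $f$ on $[s]$. Then $|c_s|\leq1$ and $|f-c_s|\leq\osc(f,[s])/2$ on $[s]$. Hence
$$\Big|\int_{[s]}f\,d(\mu-\nu)\Big|\leq\big|\mu([s])-\nu([s])\big|+\osc(f,[s])\,\frac{b_n(\mu)+b_n(\nu)}{2}.$$
Now sum over $s$ and use $v_n(f)\leq1$.
\end{proof}

\begin{proposition}\label{concentration} $ $
\begin{enumerate}[\rm (1)]
\item For every $\varepsilon>0$ the ball $B_{\E^*}$ is a countable union of sets of diameters at most $1+\varepsilon$.
\item There is a separable closed subspace $\Y\subseteq\E^*$ such that $\E^*/\Y$ is isometric to $c_0(\Delta)$. In particular, $\E^*$ has density continuum.
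\item $\E$ contains no isomorphic copy of $\ell_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\delta=\varepsilon/5$. For $n\in\N$ and a tuple of rationals $q=(q_s)_{s\in\{0,1\}^n}$, let $A_{n,q}$ be the set of all measures $\mu$ with
$$b_n(\mu)\leq1+\delta\qquad\text{and}\qquad\sum_{s\in\{0,1\}^n}|\mu([s])-q_s|\leq\delta.$$
By Lemma \ref{measures}(2), these countably many sets cover all the measures in $B_{\E^*}$. By Lemma \ref{measures}(3), their diameters are at most $1+3\delta$. By Lemma \ref{measures}(1), the measures in $B_{\E^*}$ are dense in $B_{\E^*}$. So the $\delta$-neighbourhoods of the sets $A_{n,q}$ cover $B_{\E^*}$, and their diameters are at most $1+5\delta$.

(2) By Lemma \ref{measures}(1) and (2), the map $\mu\mapsto(\mu(\{t\}))_{t\in\Delta}$ extends to an operator $R:\E^*\rightarrow c_0(\Delta)$ of norm at most $1$. Let $\lambda_s$ be a nonatomic probability measure concentrated on $[s]$, and let $\Y$ be the closed linear span of all the $\lambda_s$. Since $R$ vanishes on $\Y$, we have $\|R(x)\|_\infty\leq\dist(x,\Y)$ for $x\in\E^*$.

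Given a measure $\mu$, apply Lemma \ref{measures}(3) with $\nu=\sum_{s\in\{0,1\}^n}\mu([s])\lambda_s$. This gives $\dist(\mu,\Y)\leq b_n(\mu)$ for every $n$, so $\dist(\mu,\Y)\leq b(\mu)=\|R(\mu)\|_\infty$. By density, $R$ induces an isometric embedding of $\E^*/\Y$ into $c_0(\Delta)$. It is onto, because the Dirac measures are sent to the unit vectors.

(3) Otherwise, by James' distortion theorem (\cite{james}), there are $u_n\in B_\E$ such that $\|\sum a_nu_n\|_\E\geq\frac34\sum|a_n|$ for all finitely supported $(a_n)$. For each $\sigma\in\{-1,1\}^\N$ the Hahn-Banach theorem gives $x_\sigma\in B_{\E^*}$ with $x_\sigma(u_n)=\frac34\sigma(n)$ for all $n$. These functionals form an uncountable $\frac32$-separated set, contradicting (1).
\end{proof}

As in \cite{hagler}, the Schur property will come from an upper $c_0$-estimate for sequences in the predual.

\begin{lemma}\label{c0}
Suppose that $g_k\in\LL$ and $\|g_k\|_\E\leq1$ for $k\geq1$, and that $g_k\to0$ pointwise on $\Delta$. Then, after passing to a subsequence, we have $\|\sum_k a_kg_k\|_\E\leq5$ for every finitely supported sequence $(a_k)$ in $[-1,1]$.
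\end{lemma}
\begin{proof}
We may assume that $m(s)=\lim_k\max_{[s]}|g_k|$ exists for every $s$. For any fixed $t\in[s]$ we have $\max_{[s]}|g_k|\leq\osc(g_k,[s])+|g_k(t)|$. So $\sum_{s\in\{0,1\}^n}m(s)\leq1$ for every $n$. Also
\begin{equation}\label{max}
m(s)=\max\{m(s^\frown0),m(s^\frown1)\}.
\end{equation}
Hence $m(t)=\lim_nm(t|n)$ exists for every $t\in\Delta$. Any finitely many points of $\Delta$ lie in distinct cells of some level, so
\begin{equation}\label{mass}
\sum_{t\in\Delta}m(t)\leq1.
\end{equation}
Using \eqref{max}, for every $s$ choose $t_s\in[s]$ with $m(t_s)=m(s)$.

Next, recursively choose a further subsequence and integers $0=n_0<n_1<\dots$ so that for every $k\geq1$, with $\varepsilon_k=2^{-k-n_{k-1}}$, the following hold:
\begin{enumerate}[(a)]
\item for every $s\in\{0,1\}^{n_{k-1}}$ we have $|g_k(t_s)|\leq\varepsilon_k$, and $|g_k|\leq m(s)+\varepsilon_k$ on $[s]$,
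\item $g_k$ is constant on each cell of level $n_k$.
\end{enumerate}
At step $k$ one first picks $g_k$ satisfying (a), and then $n_k$ satisfying (b).

Fix $t\in\Delta$ and put $u_k=t_{t|n_{k-1}}$. By (a) we have $|g_k(t)|\leq m(u_k)+\varepsilon_k$. If $|g_k(t)|>\varepsilon_k$, then $g_k(t)\neq g_k(u_k)$, so $u_k\notin[t|n_k]$ by (b). On the other hand, $u_l\in[t|n_k]$ for all $l>k$. Thus the points $u_k$ for which $|g_k(t)|>\varepsilon_k$ are pairwise distinct. It follows that whenever $j\geq 1$, $n\leq n_{j-1}$, $s\in\{0,1\}^n$ and $t\in[s]$, we have
\begin{equation}\label{tail}
\sum_{k\geq j}|g_k(t)|\leq\sum_{u\in[s]}m(u)+\sum_{k\geq j}\varepsilon_k\leq\sum_{u\in[s]}m(u)+2^{-n}.
\end{equation}

Let $g=\sum_ka_kg_k$ be as in the statement. By \eqref{mass} and \eqref{tail} with $j=1$ and $n=0$, we get $\|g\|_\infty\leq2$. Given $n\in\N$, find $i\geq 1$ with $n_{i-1}\leq n<n_i$. For $k<i$ we have $v_n(g_k)=0$ by (b), and $v_n(g_i)\leq1$. By \eqref{mass} and \eqref{tail} with $j=i+1$,
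$$v_n\Big(\sum_{k>i}a_kg_k\Big)\leq2\sum_{s\in\{0,1\}^n}\Big(\sum_{u\in[s]}m(u)+2^{-n}\Big)\leq4.$$
So $v_n(g)\leq5$.
\end{proof}

\begin{proposition}\label{schur}
$\E^*$ has the Schur property.
\end{proposition}
\begin{proof}
Otherwise there is a weakly null sequence $(x_k)$ in $\E^*$ with $\|x_k\|_*>2$ for all $k$. Choose $f_k\in\LL$ with $\|f_k\|_\E\leq1/2$ and $x_k(f_k)>1$. By Proposition \ref{concentration}(3) and Rosenthal's $\ell_1$-theorem (\cite{rosenthal}), we may assume that $(f_k)$ is weakly Cauchy, and so pointwise convergent on $\Delta$. Passing to a further subsequence, we may assume that $|x_{k+1}(f_k)|<1/2$ for all $k$.

The functions $g_k=f_{k+1}-f_k$ satisfy the hypothesis of Lemma \ref{c0}, and $x_{k+1}(g_k)>1/2$. Let $(g_{k_i})$ be a subsequence given by that lemma. Then $x\mapsto(x(g_{k_i}))_i$ is a bounded operator from $\E^*$ into $\ell_1$. It sends the weakly null sequence $(x_{k_i+1})$ to a sequence of vectors of norms bigger than $1/2$. This contradicts the Schur property of $\ell_1$.
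\end{proof}

\begin{proposition}\label{norms}
$\E^*$ admits an equivalent dual norm and an equivalent LUR norm, in each of which the closed unit ball is a countable union of sets of diameters less than $1$.
\end{proposition}
\begin{proof}
Enumerate the functions $1_{[s]}$ as $(e_j)_{j\in\N}$ and define $T:\E^*\rightarrow\ell_2$ by $T(x)=(2^{-j}x(e_j))_{j\in\N}$. This operator is bounded and injective. The equivalent norm $\|x\|_T=\|x\|_*+\|T(x)\|_2$ is weak$^*$ lower semicontinuous, so it is a dual norm. It satisfies \eqref{between}.

Separable spaces and the spaces $c_0(\Gamma)$ admit equivalent LUR norms (\cite{dgz}). If a closed subspace $\Y$ of a Banach space $\X$ and the quotient $\X/\Y$ admit such norms, then so does $\X$ (\cite{gtwz}). So $\E^*$ admits one by Proposition \ref{concentration}(2), and Lemma \ref{lur} provides an LUR norm satisfying \eqref{between}. By Proposition \ref{concentration}(1), Lemma \ref{reduction} applies to both norms.
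\end{proof}

\section{Final remarks and open problems}

In contrast to Theorem \ref{main-C}, no universal $\varepsilon$ works in Theorem \ref{main}, as the spaces $\ell_p(\omega_1)$ for large $p$ show. Also, Theorem \ref{main} fails for cardinals of countable cofinality, even in reflexive spaces (\cite{tt}, see also \cite{hkr}). For singular cardinals of uncountable cofinality it holds in reflexive spaces by \cite{hkr}. Our proof does not cover these cardinals, because Sections \ref{separation} and \ref{structure} both use regularity.

\begin{question}
Does Theorem \ref{main} hold for singular $\kappa$ of uncountable cofinality?
\end{question}

Theorem \ref{main-example} rules out several weakenings of the RNP, but we have not decided the case of the PCP. By Theorem \ref{main-C}, a counterexample would have property (C).

\begin{question}
Does the unit sphere of every nonseparable Banach space with the PCP contain an uncountable $(1+)$-separated set? In particular, does $\E^*$ have the PCP?
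\end{question}

The constant $\sqrt[4]{2}$ comes from just four patterns of coefficients, and we have no reason to think that it is optimal.

\begin{question}
What is the supremum of those $r$ for which the unit sphere of every Banach space without property {\rm (C)} contains an uncountable (symmetrically) $r$-separated set?
\end{question}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{cno} B. Cascales, I. Namioka, J. Orihuela, \emph{The Lindel\"of property in Banach spaces}. Studia Math. 154 (2003), 165--192.

\bibitem{corson} H. H. Corson, \emph{The weak topology of a Banach space}. Trans. Amer. Math. Soc. 101 (1961), 1--15.

\bibitem{dgz} R. Deville, G. Godefroy, V. Zizler, \emph{Smoothness and renormings in Banach spaces}. Pitman Monographs and Surveys in Pure and Applied Mathematics, 64. Longman, Harlow, 1993.

\bibitem{diestel-uhl} J. Diestel, J. J. Uhl, \emph{Vector measures}. Mathematical Surveys, 15. Amer. Math. Soc., Providence, RI, 1977.

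\bibitem{elton-odell} J. Elton, E. Odell, \emph{The unit ball of every infinite-dimensional normed linear space contains a $(1+\varepsilon)$-separated sequence}. Colloq. Math. 44 (1981), 105--109.

\bibitem{gtwz} G. Godefroy, S. Troyanski, J. Whitfield, V. Zizler, \emph{Three-space problem for locally uniformly rotund renormings of Banach spaces}. Proc. Amer. Math. Soc. 94 (1985), 647--652.

\bibitem{ghk} O. Guzm\'an, M. Hru\v s\'ak, P. Koszmider, \emph{Almost disjoint families and the geometry of nonseparable spheres}. {\tt arXiv:2212.05520}.

\bibitem{hagler} J. Hagler, \emph{A counterexample to several questions about Banach spaces}. Studia Math. 60 (1977), 289--308.

\bibitem{hkr} P. H\'ajek, T. Kania, T. Russo, \emph{Separated sets and Auerbach systems in Banach spaces}. Trans. Amer. Math. Soc. 373 (2020), 6961--6998.

\bibitem{james} R. C. James, \emph{Uniformly non-square Banach spaces}. Ann. of Math. (2) 80 (1964), 542--550.

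\bibitem{jech} T. Jech, \emph{Set theory}. The third millennium edition. Springer, Berlin, 2003.

\bibitem{tt} T. Kania, T. Kochanek, \emph{Uncountable sets of unit vectors that are separated by more than $1$}. Studia Math. 232 (2016), 19--44.

\bibitem{concentrate} P. Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}. {\tt arXiv:2104.05335}.

\bibitem{ramsey} P. Koszmider, \emph{On Ramsey-type properties of the distance in nonseparable spheres}. {\tt arXiv:2308.07668}.

\bibitem{kamil} P. Koszmider, K. Ryduchowski, \emph{Equilateral and separated sets in some Hilbert generated Banach spaces}. {\tt arXiv:2301.07413}.

\bibitem{kottman} C. Kottman, \emph{Subsets of the unit ball that are separated by more than one}. Studia Math. 53 (1975), 15--27.

\bibitem{kryczka} A. Kryczka, S. Prus, \emph{Separated sequences in nonreflexive Banach spaces}. Proc. Amer. Math. Soc. 129 (2001), 155--163.

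\bibitem{kubis} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}. J. Math. Anal. Appl. 350 (2009), 758--776.

\bibitem{musial} K. Musia\l, \emph{The weak Radon-Nikod\'ym property in Banach spaces}. Studia Math. 64 (1979), 151--173.

\bibitem{orihuela} J. Orihuela, \emph{On weakly Lindel\"of Banach spaces}. Progress in functional analysis, 279--291, North-Holland Math. Stud., 170, North-Holland, Amsterdam, 1992.

\bibitem{plichko-yost} A. Plichko, D. Yost, \emph{The Radon-Nikod\'ym property does not imply the separable complementation property}. J. Funct. Anal. 180 (2001), 481--487.

\bibitem{pol} R. Pol, \emph{On a question of H. H. Corson and some related problems}. Fund. Math. 109 (1980), 143--154.

\bibitem{rosenthal} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}. Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{vwz} J. Vanderwerff, J. Whitfield, V. Zizler, \emph{Marku\v sevi\v c bases and Corson compacta in duals}. Canad. J. Math. 46 (1994), 200--211.

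\end{thebibliography}

\end{document}
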